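# Interacting diffusions without duality or symmetry: all equilibria, complete convergence, and the exact seed-bank dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linearly interacting diffusions with values in $[0,1]$ on an arbitrary countable set, with bounded migration rates and general site-dependent resampling. We determine all equilibria, the domain of attraction of each extremal one, and the limiting behaviour from every initial law. No duality, translation invariance or smallness of the noise is used. The proof rests on an inequality, with a universal constant, for the rate at which positive and negative discrepancies between two coupled solutions annihilate. For the spatial seed-bank models of Greven, den Hollander and Oomen we obtain a complete convergence theorem and a necessary and sufficient criterion for coexistence, without symmetry or regular variation.

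## 1. Introduction and results

### 1.1 The model

Let $S$ be countable, and let $q(u,v)\ge0$, $u\ne v$, satisfy $\sup_u\sum_v q(u,v)<\infty$. Put
$$Qf(u)=\sum_v q(u,v)\,(f(v)-f(u)),\qquad P_t=e^{tQ},$$
and let $p_t(u,v)$ be the kernel of $P_t$. On $\mathcal E=[0,1]^S$, with the product topology, consider
$$dZ_u=(QZ)_u\,dt+\sigma_u(Z_u)\,dW_u,\qquad u\in S. \tag{1}$$
The $W_u$ are independent Brownian motions. Each $\sigma_u$ is $\frac12$-Hölder and vanishes at $0$ and $1$, and $\sup_u\|\sigma_u\|_\infty<\infty$. Under these assumptions (1) has a unique $\mathcal E$-valued strong solution [SS, Theorem 3.2]. Let $T_t$ be its semigroup.

An *equilibrium* is a $T_t$-invariant probability measure. Write $\mathcal H=\{h\in\mathcal E:Qh=0\}$ for the set of harmonic functions with values in $[0,1]$.

### 1.2 Previous results

Three methods have been available.

* **Duality.** For $\sigma_u(x)^2=c\,x(1-x)$, the system is dual to coalescing Markov chains. Shiga [S1] used this to describe all extremal equilibria on a countable set by harmonic functions, as Holley and Liggett [HL] had done for the voter model. State-dependent resampling rates destroy this duality.

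* **Translation invariance.** For general $\sigma^2=g$ and random-walk migration on $\mathbb Z^d$, see Notohara and Shiga [NS], Shiga [S2], and Cox and Greven [CG]. In the coexistence regime, their coupling method treats translation-invariant laws. Greven, den Hollander and Oomen [GHO] extended it to seed-banks on Abelian groups, assuming regularly varying return probabilities. For an infinite seed-bank they also need symmetric migration, polynomial seed-bank coefficients and a "colour regular" initial law. These hypotheses persist in the sequel [GH].

* **Weak noise.** If $\sigma$ has a small Lipschitz constant, there is an $L^2$ contraction. The recent classifications for stochastic heat equations by Chen [C] and by Joseph, Khoshnevisan, Kim and Mueller [JKKM] are of this kind. They concern unbounded solutions in continuous space, which we do not treat.

To my knowledge, no classification was known when all three methods fail. For example, take simple random walk on $\mathbb Z^3$ and the Ohta–Kimura function $g(x)=c\,x^2(1-x)^2$ with $c$ large. I know of no earlier proof that every equilibrium is translation invariant.

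### 1.3 The general theorems

The first theorem needs no further assumptions.

**Theorem 1.**

(a) If $t_n\to\infty$ and $\mu_nT_{t_n}\to\nu$ for some laws $\mu_n$, then $\nu$ is an equilibrium.

(b) For every equilibrium $\nu$, the law of $P_tz$ under $\nu$ converges to a law $\pi(\nu)$ on $\mathcal H$. The map $\nu\mapsto\pi(\nu)$ is injective, and $\nu$ is extremal if and only if $\pi(\nu)$ is a point mass. In particular, **an extremal equilibrium is determined by its mean.**

(c) Let $\nu$ be extremal, let $t_n\to\infty$, and suppose $\delta_{z_n}T_{t_n}\to\nu$. Start $Z^n$ from $z_n$ at time $-t_n$, using one two-sided noise $W$ for all $n$. Then $Z^n_u(0)$ converges in $L^1$ for each $u$. The limit is a function of $W$ that depends only on $\nu$.

To say which means occur, assume that there are bounded constants $d_u\ge0$ and a continuous function $g_-$, positive on $(0,1)$, such that
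$$d_u\,g_-(x)\le\sigma_u(x)^2\le d_u. \tag{N}$$
Sites with $d_u=0$, such as seed-banks, are allowed. For independent $Q$-chains $X,X'$, define the collision time
$$L=\int_0^\infty d_{X_t}1_{\{X_t=X'_t\}}\,dt .$$
As in [HL, S1], let $\mathcal H^*$ be the set of $h\in\mathcal H$ such that, for every common starting point of the two chains,
$$\lim_{t\to\infty}h(X_t)\in\{0,1\}\quad\text{a.s. on }\{L=\infty\}.$$

**Theorem 2.** Assume (N).

(a) For each $h\in\mathcal H$, the limit $\nu_h=\lim_{t\to\infty}\delta_hT_t$ exists. It is an equilibrium with mean $h$, and it depends continuously on $h$.

(b) The extremal equilibria are exactly the $\nu_h$ with $h\in\mathcal H^*$.

(c) Let $\mu_n$ be any laws and let $t_n\to\infty$. If the law of $P_{t_n}z$ under $\mu_n$ converges to $\pi$, then $\pi$ is carried by $\mathcal H$ and
$$\mu_nT_{t_n}\to\int\nu_h\,\pi(dh).$$

(d) For $h\in\mathcal H^*$, we have $\mu T_t\to\nu_h$ if and only if $P_tz(u)\to h(u)$ in $\mu$-probability for every $u$.

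By compactness, the hypothesis of (c) always holds along subsequences. Thus the linear semigroup $P_t$ determines all limit points of (1), from every initial law. The theorem covers, for instance, seed-banks with colony-dependent parameters on arbitrary graphs.

### 1.4 Seed-banks on Abelian groups

Let $\mathbb G$ be a countably infinite Abelian group. The data are:

* migration rates $a(i,j)=a(0,j-i)$, with finite total rate and with support generating $\mathbb G$;
* countably many colours $m$, with $K_m,e_m>0$, $\chi=\sum_mK_me_m<\infty$ and $\sup_me_m<\infty$;
* arbitrary translation-invariant probability kernels $a_m$, which displace the seeds;
* a Lipschitz function $g$, positive on $(0,1)$, with $g(0)=g(1)=0$.

The bound on $e_m$ is the one required by the well-posedness theorem used in [GHO]. The most general model of [GHO], their Model 3, is
$$
\begin{aligned}
dx_i&=\sum_ja(i,j)(x_j-x_i)\,dt+\sqrt{g(x_i)}\,dW_i+\sum_{m,j}K_me_ma_m(j,i)(y_{j,m}-x_i)\,dt,\\
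dy_{i,m}&=e_m\sum_ja_m(i,j)(x_j-y_{i,m})\,dt .
\end{aligned}
$$
This is (1) with active sites $(i,A)$ and dormant sites $(i,m)$. Condition (N) holds with $d_u=\|g\|_\infty$ at active sites and $d_u=0$ at dormant sites. With $o=(0,A)$, put
$$\theta_t(z)=P_tz(o),\qquad I=\int_0^\infty\sum_jp_t(o,(j,A))^2\,dt .$$
Write $\nu_\theta$ for $\nu_h$ with $h\equiv\theta$.

**Theorem 3.**

(a) *Coexistence.* If $I<\infty$, the extremal equilibria are exactly the $\nu_\theta$, $\theta\in[0,1]$. Each is a translation-equivariant factor of an i.i.d. field, and $\int x_0(1-x_0)\,d\nu_\theta>0$ for $0<\theta<1$. Moreover, $\mu T_t\to\nu_\theta$ if and only if $\theta_t(z)\to\theta$ in $\mu$-probability.

(b) *Clustering.* If $I=\infty$, the equilibria are exactly the measures $\nu_\theta=\theta\delta_{\mathbf 1}+(1-\theta)\delta_{\mathbf 0}$.

(c) In both cases, for any metric for weak convergence,
$$\sup_{z\in\mathcal E}\operatorname{dist}\big(\delta_zT_t,\ \nu_{\theta_t(z)}\big)\to0 .$$

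It remains to compute $I$. For a character $\phi\in\widehat{\mathbb G}$ and $\operatorname{Re}\lambda\ge0$, define
$$\psi(\phi)=\sum_ja(0,j)(1-\phi(j)),\qquad b_m(\phi)=\Big|\sum_ja_m(0,j)\phi(j)\Big|^2,$$
$$D(\lambda,\phi)=\lambda+\psi(\phi)+\sum_mK_me_m\Big(1-\frac{e_m\,b_m(\phi)}{\lambda+e_m}\Big).$$
Let $d\phi$ be the Haar probability measure. Let $a^*_t$ be the transition kernel of the symmetric walk with characteristic exponent
$$\psi^*=\operatorname{Re}\psi+\sum_mK_me_m(1-b_m).$$
Let $C_t$ be the time a lineage (a $Q$-chain) started at $o$ needs to accumulate $t$ units of active time. Thus $t/C_t$ is the fraction of time it has been awake.

**Theorem 4.**

(a) In all cases,
$$I=\frac1{2\pi}\int_{\widehat{\mathbb G}}\int_{\mathbb R}\frac{d\omega\,d\phi}{|D(i\omega,\phi)|^2}.$$

(b) $I$ is at most its value without a seed-bank. So dormancy never destroys coexistence.

(c) Suppose $|\operatorname{Im}\psi|\le c\operatorname{Re}\psi$ for some $c$, as holds for every symmetric migration. Then coexistence holds if and only if
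$$\int_1^\infty\mathbb E[t/C_t]\;a^*_t(0,0)\,dt<\infty .$$

(d) Let $\mathbb G=\mathbb Z^d$ with $d\in\{1,2\}$. Suppose the migration has finite variance and nonzero mean, there is at least one colour, and seeds are not displaced. Put $R(\omega)=\sum_mK_me_m\,\omega^2/(\omega^2+e_m^2)$. Then coexistence holds if and only if
$$\int_0^1R(\omega)^{-1/d}\,d\omega<\infty .$$

For example, take finite-variance migration, no displacement, and a wake-up time $\tau$ with $\mathbb P(\tau>t)\sim ct^{-\gamma}$, $\gamma>0$. Coexistence then holds exactly in the following ranges.

| | $\mathbb Z$ | $\mathbb Z^2$ | $\mathbb Z^d$, $d\ge3$ |
|---|---|---|---|
| zero mean | $\gamma<2/3$ | $\gamma<1$ | always |
| nonzero mean | $\gamma<1$ | $\gamma<2$ | always |

The first row, for symmetric kernels, is in [GHO]. So is one example with drift on $\mathbb Z^2$ and $\gamma\in(1,2)$.

Section 7 shows that colour regularity is not sufficient for the convergence asserted in [GHO] for infinite seed-banks. Theorem 3(a) gives the exact condition.

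## 2. The annihilation inequality

We use two standard facts. First, write $Q=c(\Pi-\mathrm{Id})$ with $\Pi$ stochastic. Differentiating the Poisson weights in $P_t=\sum_ne^{-ct}\frac{(ct)^n}{n!}\Pi^n$ gives, in operator norm on $\ell^\infty$,
$$\|QP_t\|\le\sqrt{c/t},\qquad\text{and hence}\qquad\|P_{t+r}-P_t\|\le r\sqrt{c/t}. \tag{2}$$
In particular, if $t_n\to\infty$, every pointwise limit of $P_{t_n}z_n$ belongs to $\mathcal H$.

Second, suppose $dY_v=((QY)_v-\ell_v)\,dr+\beta_v\,dW_v$, with $Y,\ell,\beta$ adapted and uniformly bounded. Then, for $r\le t$,
$$d\big[P_{t-r}Y(r)(u)\big]=\sum_vp_{t-r}(u,v)\big(-\ell_v\,dr+\beta_v\,dW_v\big). \tag{3}$$
This is the product rule. Since $Q$ is bounded, the drift sums converge absolutely and the martingale sum converges in $L^2$. In particular, $\mathbb E[Z(t)\mid\mathcal F_s]=P_{t-s}Z(s)$.

Call two solutions $Z,Z'$ *coupled* if they are driven by the same Brownian motions in the same filtration. Write $\Delta=Z-Z'$. The use of $\mathbb E|\Delta|$ as a Lyapunov function is classical [CG, S2]. What is new is the last term in the following bound.

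**Lemma 5 (annihilation inequality).** For coupled solutions, $s<t$ and $u\in S$, put $U^\pm=P_{t-s}\Delta^\pm(s)(u)$. Then
$$\mathbb E\big[\,|\Delta_u(t)|\;\big|\;\mathcal F_s\big]\le U^++U^--2\,U^+U^- . \tag{4}$$

*Proof.* Let $\beta_v=\sigma_v(Z_v)-\sigma_v(Z'_v)$. The Hölder condition gives $\beta_v^2\le c_v|\Delta_v|$, so the local time of $\Delta_v$ at $0$ vanishes [RY, Lemma IX.3.3]. Tanaka's formula therefore gives $d\Delta_v^+=1_{\{\Delta_v>0\}}\,d\Delta_v$. Define
$$\ell_v=(Q\Delta^+)_v-1_{\{\Delta_v>0\}}(Q\Delta)_v=\sum_wq(v,w)\big(1_{\{\Delta_v>0\}}\Delta_w^-+1_{\{\Delta_v\le0\}}\Delta_w^+\big)\ge0 .$$
Using $\Delta^-=\Delta^+-\Delta$, we obtain
$$
\begin{aligned}
d\Delta_v^+&=((Q\Delta^+)_v-\ell_v)\,dr+1_{\{\Delta_v>0\}}\beta_v\,dW_v,\\
d\Delta_v^-&=((Q\Delta^-)_v-\ell_v)\,dr-1_{\{\Delta_v\le0\}}\beta_v\,dW_v .
\end{aligned}
$$
For $s\le r\le t$, put
$$U_r^\pm=P_{t-r}\Delta^\pm(r)(u),\qquad\Gamma_r=\int_s^rP_{t-r'}\ell(r')(u)\,dr'.$$
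By (3), $dU^\pm_r=dM^\pm_r-d\Gamma_r$, where $M^\pm$ are continuous square-integrable martingales.

These martingales are orthogonal. Indeed, the $W_v$ are independent, and at each site the two indicators have product zero. Hence
$$d(U_r^+U_r^-)=U_r^+\,dM_r^-+U_r^-\,dM_r^+-(U_r^++U_r^-)\,d\Gamma_r .$$
Now $U_t^+U_t^-=\Delta_u^+(t)\Delta_u^-(t)=0$, and $U_r^++U_r^-\le1$. Taking conditional expectations,
$$U_s^+U_s^-=\mathbb E\Big[\int_s^t(U_r^++U_r^-)\,d\Gamma_r\,\Big|\,\mathcal F_s\Big]\le\mathbb E[\Gamma_t\mid\mathcal F_s].$$
On the other hand, $\mathbb E[\,|\Delta_u(t)|\mid\mathcal F_s]=U_s^++U_s^--2\,\mathbb E[\Gamma_t\mid\mathcal F_s]$. Combining the two gives (4). ∎

Products of orthogonal martingales are familiar from mutually catalytic branching [DP]. Here the two populations are the positive and negative discrepancies.

Dropping the last term in (4) shows that $T_t$ is Feller. Keeping it gives a gain whose constant does not depend on $t-s$, $q$ or $\sigma$. We can therefore iterate over arbitrarily long intervals.

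**Lemma 6.** Let $0=r_0<r_1<\dots<r_N$, and let $Z,Z'$ be coupled on $[-r_N,0]$. Put
$$V_k=\sum_vp_{r_{k-1}}(u,v)\,\mathbb E\Big[\big(P_{r_k-r_{k-1}}\Delta(-r_k)(v)\big)^2\Big].$$
Then
$$\mathbb E|\Delta_u(0)|\le\frac2N+\max_{1\le k\le N}\sqrt{V_k}.$$

*Proof.* Let $F_k=\mathbb E\,P_{r_k}|\Delta(-r_k)|(u)$. Apply (4) on $[-r_k,-r_{k-1}]$ at the site $v$, and write
$$2U^+U^-=\tfrac12\big((U^++U^-)^2-(U^+-U^-)^2\big).$$
Take expectations, average over $v$ with weights $p_{r_{k-1}}(u,v)$, and use Jensen's inequality. This gives
$$F_{k-1}\le F_k,\qquad F_{k-1}\le F_k-\tfrac12(F_k^2-V_k).$$
Let $w=\max_k\sqrt{V_k}$ and $f_k=F_k-w$. We may assume $f_0>0$, so that all $f_k>0$. Since $F_k^2-w^2\ge f_k^2$, we have $f_k-f_{k-1}\ge\frac12f_k^2$. Therefore $1/f_{k-1}-1/f_k\ge\frac12$. Summing over $k$ gives $f_0\le2/N$. ∎

**Corollary 7.** Let $Z^n,Z'^n$ be coupled on $[-t_n,0]$, with $t_n\to\infty$ and difference $\Delta^n$. Suppose that, for all $v\in S$ and $s\ge0$,
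$$\lim_{r\to\infty}\limsup_{n\to\infty}\big\|P_r\Delta^n(-s-r)(v)\big\|_{L^2}=0 . \tag{5}$$
Then $\mathbb E|\Delta^n_u(0)|\to0$ for every $u$.

*Proof.* Fix $N$ and $\varepsilon>0$. Given $r_{k-1}$, condition (5) and dominated convergence let us choose $r_k$ so that $\limsup_nV_k\le\varepsilon^2$. Lemma 6 then gives $\limsup_n\mathbb E|\Delta^n_u(0)|\le2/N+\varepsilon$. ∎

**Remark (a rate at any noise strength).** Suppose that
$$\epsilon(r)=\sup_u\int_r^\infty\sum_vp_s(u,v)^2\|\sigma_v\|_\infty^2\,ds\to0 .$$
By (3), a solution started from $h\in\mathcal H$ satisfies $\mathbb E(P_rZ(s)(v)-h(v))^2\le\epsilon(r)$. Apply Lemma 6, with $r_k=kt/N$, to solutions started from $h$ at times $-t$ and $-t'<-t$. This gives
$$\mathbb E|\Delta_u(0)|\le2/N+2\sqrt{\epsilon(t/N)}.$$
For simple random walk on $\mathbb Z^d$, $d\ge3$, we have $\epsilon(r)=O(r^{1-d/2})$. Optimising over $N$ gives convergence to equilibrium at rate $O(t^{-(d-2)/(d+2)})$.

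## 3. Proof of Theorem 1

An *entire process* is a Markov process $(Z(t))_{t\in\mathbb R}$ with semigroup $T_t$. Let $\mathcal F_t$ be its natural filtration, and let $\mathcal F_{-\infty}=\bigcap_t\mathcal F_t$. By reverse martingale convergence, coordinatewise in $L^2$,
$$P_rZ(t-r)=\mathbb E[Z(t)\mid\mathcal F_{t-r}]\longrightarrow H:=\mathbb E[Z(t)\mid\mathcal F_{-\infty}]\qquad(r\to\infty). \tag{6}$$
By (2), $H$ does not depend on $t$, and $H\in\mathcal H$ almost surely. We call $H$ the *trace* of $Z$.

**Lemma 8.** If the traces of two entire processes $Z,Z'$ have the same law, then $Z(0)$ and $Z'(0)$ have the same law. Every entire process is stationary.

*Proof.* Let $H,H'$ be the traces. For each $n$, glue along their common law to obtain a triple $(\zeta_n,\zeta_n',\tilde H)$ with
$$(\zeta_n,\tilde H)\overset d=(Z(-n),H),\qquad(\zeta'_n,\tilde H)\overset d=(Z'(-n),H').$$
Start coupled solutions $Z^n,Z'^n$ from $\zeta_n,\zeta'_n$ at time $-n$, with noise independent of the triple.

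Since $H$ is $\mathcal F_{-n}$-measurable, the Markov property gives $(Z^n(t),\tilde H)\overset d=(Z(t),H)$ for $t\ge-n$. The same holds for $Z'$. Hence, for $n\ge s+r$,
$$\|P_r\Delta^n(-s-r)(v)\|_2\le\|P_rZ(-s-r)(v)-H(v)\|_2+\|P_rZ'(-s-r)(v)-H'(v)\|_2 .$$
The right side does not depend on $n$, and by (6) it tends to $0$ as $r\to\infty$. Corollary 7 gives $\mathbb E|\Delta^n_u(0)|\to0$ for all $u$. Since $Z^n(0)\overset d=Z(0)$ and $Z'^n(0)\overset d=Z'(0)$, the first claim follows.

For the second claim, note that $Z$ and $Z(t+\cdot)$ have the same trace. So $Z(t)\overset d=Z(0)$ for all $t$. ∎

**Proof of (a).** Pass to a subsequence along which $\mu_nT_{t_n-j}$ converges, to $\mu^{(j)}$ say, for every integer $j\ge0$. The Feller property gives $\mu^{(j+1)}T_1=\mu^{(j)}$. By Kolmogorov's extension theorem there is an entire process with $Z(-j)\sim\mu^{(j)}$. It is stationary by Lemma 8, so $\nu=\mu^{(0)}$ is an equilibrium.

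**Proof of (b).** Let $Z$ be the stationary entire process with marginal $\nu$. By (6), $\pi(\nu)$ exists and is the law of its trace. Lemma 8 shows that $\pi$ is injective. The map $\pi$ is also affine, so $\nu$ is extremal whenever $\pi(\nu)$ is a point mass.

Conversely, let $\nu$ be extremal, and let $B\in\sigma(H)$ satisfy $0<\mathbb P(B)<1$. Since $B\in\mathcal F_{-\infty}$, the process $Z$ conditioned on $B$, or on $B^c$, is again an entire process, hence stationary. By extremality, both conditional laws of $Z(0)$ equal $\nu$. Thus
$$\mathbb E[H\mid B]=\mathbb E[Z(0)\mid B]=\mathbb EH$$
for every such $B$. So $H$ is almost surely equal to the mean of $\nu$.

**Proof of (c).** Let $\pi(\nu)=\delta_h$ and fix $s\ge0$. Any limit point $\nu'$ of the law of $Z^n(-s)$ is an equilibrium by (a), and it satisfies $\nu'T_s=\nu$. So the law of $Z^n(-s)$ converges to $\nu$.

Take two sequences as in (c), with difference $\Delta^n$. Since $z\mapsto P_rz(v)$ is continuous,
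$$\limsup_n\|P_r\Delta^n(-s-r)(v)\|_2\le2\Big(\int(P_rz(v)-h(v))^2\,\nu(dz)\Big)^{1/2}.$$
The right side tends to $0$ as $r\to\infty$, so Corollary 7 applies. Applied to pairs of subsequences, it shows that $Z^n_u(0)$ is Cauchy in $L^1$. Applied to two different sequences, it shows that their limits agree. ∎

## 4. Proof of Theorem 2

By Theorem 1, it is enough to identify the law of the trace.

For $\mathbf u\in S^k$, let $X^1,\dots,X^k$ be independent $Q$-chains started from $\mathbf u$. Write $\mathbf P_{\mathbf u}$ and $\mathbf E_{\mathbf u}$ for their law and expectation, $Q^{(k)}$ for their joint generator, and $P^{(k)}_t$ for its semigroup. Let $L_{ij}$ be the collision time of $X^i$ and $X^j$, and put
$$V(\mathbf u)=\sum_{i<j}d_{u_i}1_{\{u_i=u_j\}},\qquad\Lambda_t=\int_0^tV(X^1_s,\dots,X^k_s)\,ds .$$
Thus $\Lambda_\infty=\sum_{i<j}L_{ij}$.

We use the Feynman–Kac comparison, as in [CG]. If $f_t$ is bounded and $\partial_tf\le(Q^{(k)}-cV)f$, then
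$$f_t(\mathbf u)\le\mathbf E_{\mathbf u}\big[e^{-c\Lambda_t}f_0(X^1_t,\dots,X^k_t)\big].$$
The same holds with both inequalities reversed. This follows from Duhamel's formula, since $Q^{(k)}$ and $V$ are bounded.

**Lemma 9.** Let $\nu$ be an equilibrium and let $H\sim\pi(\nu)$. Then
$$\int z_u(1-z_v)\,d\nu\le\mathbf P_{u,v}(L<\infty),\qquad\mathbb E\big[H(u)(1-H(v))\big]\le\mathbf P_{u,v}(L<\infty). \tag{7}$$
Suppose in addition that $\nu=\lim\delta_{z_n}T_{t_n}$, where $t_n\to\infty$ and $P_{t_n}z_n\to h$. Then, for all $\mathbf u\in S^k$,
$$0\le\mathbb E\prod_iH(u_i)-\prod_ih(u_i)\le2\,\mathbf P_{\mathbf u}(\Lambda_\infty=\infty). \tag{8}$$

*Proof.* Given $\varepsilon>0$, choose $c>0$ such that $g_-(x)\ge c\,(x(1-x)-\varepsilon)$ on $[0,1]$. Start $Z$ from $\nu$, and let $f_t(u,v)=\mathbb E[Z_u(t)(1-Z_v(t))]-\varepsilon$. Itô's formula and (N) give
$$\partial_tf=Q^{(2)}f-1_{\{u=v\}}\mathbb E\,\sigma_u(Z_u)^2\le(Q^{(2)}-cV)f .$$
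So $f_t(u,v)\le\mathbf E_{u,v}e^{-c\Lambda_t}$. Letting $t\to\infty$ and then $\varepsilon\downarrow0$ gives the first bound in (7). Its right side is invariant under $P^{(2)}_t$. Applying $P^{(2)}_t$ and letting $t\to\infty$ gives the second bound.

For (8), start $Z$ from a deterministic $z$, and put
$$c_t(\mathbf u)=\mathbb E\prod_iZ_{u_i}(t)-\prod_iP_tz(u_i).$$
Then $c_0=0$ and $\partial_tc=Q^{(k)}c+s_t$, where
$$s_t(\mathbf u)=\sum_{i<j}1_{\{u_i=u_j\}}\,\mathbb E\Big[\sigma_{u_i}(Z_{u_i})^2\prod_{l\ne i,j}Z_{u_l}\Big]\in[0,V(\mathbf u)].$$
Hence $0\le c_t\le1$. The function $f=2-c$ is at least $1$, so $\partial_tf\ge(Q^{(k)}-V)f$. The comparison gives $c_t(\mathbf u)\le2\,\mathbf E_{\mathbf u}[1-e^{-\Lambda_t}]$. Passing to the limit along $(z_n,t_n)$,
$$0\le\int\prod_iz_{u_i}\,d\nu-\prod_ih(u_i)\le2\,\mathbf E_{\mathbf u}[1-e^{-\Lambda_\infty}].$$
Now apply $P_t^{(k)}$, using that $h$ is harmonic. The right side becomes $2\,\mathbf E_{\mathbf u}[1-e^{-(\Lambda_\infty-\Lambda_t)}]$, which tends to $2\,\mathbf P_{\mathbf u}(\Lambda_\infty=\infty)$. This proves (8). ∎

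These bounds become identities at the far ends of the chains. Join $i,j\in\{1,\dots,k\}$ by an edge when $L_{ij}=\infty$. Let $J$ be the set consisting of the least element of each connected component.

**Lemma 10.** In the setting of (8), let $\vartheta_i=\lim_{t\to\infty}h(X^i_t)$. Then
$$\mathbb E\prod_{i=1}^kH(u_i)=\mathbf E_{\mathbf u}\prod_{i\in J}\vartheta_i . \tag{9}$$

*Proof.* Take the chains independent of $H$. The bounded martingales $H(X^i_t)$ converge almost surely, to $\xi_i$ say. Given $H$, the $\xi_i$ are independent with means $H(u_i)$. So
$$\mathbb E\prod_iH(u_i)=\mathbf E_{\mathbf u}\,\mathbb E\prod_i\xi_i ,$$
where $\mathbb E$ integrates over $H$ only.

Evaluate (7) and (8) at the time-$t$ positions of any subfamily of the chains, and let $t\to\infty$. By Lévy's 0–1 law, the probabilities on the right converge to the corresponding indicators. So, for almost every realisation of the chains, the following two statements hold.

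1. If $L_{ij}=\infty$, then $\mathbb E[\xi_i(1-\xi_j)]=\mathbb E[\xi_j(1-\xi_i)]=0$. That is, $\xi_i=\xi_j\in\{0,1\}$ almost surely.
2. If $L_{ij}<\infty$ for all distinct $i,j$ in a set $J'$, then $\mathbb E\prod_{i\in J'}\xi_i=\prod_{i\in J'}\vartheta_i$.

By the first statement, $\prod_i\xi_i=\prod_{i\in J}\xi_i$. The second applies with $J'=J$, and (9) follows. ∎

**Proof of (a) and (c).** The right side of (9) depends on $(z_n,t_n)$ only through $h$. Since moments determine a law on $\mathcal E$, so does $\pi(\nu)$. By Theorem 1(b), so does $\nu$ itself. Compactness and Theorem 1(a) now give an equilibrium $\nu_h$ such that
$$t_n\to\infty,\quad P_{t_n}z_n\to h\qquad\Longrightarrow\qquad\delta_{z_n}T_{t_n}\to\nu_h . \tag{10}$$
Taking $z_n=h$ shows that $\delta_hT_t\to\nu_h$, and hence that $\nu_h$ has mean $h$.

Suppose $h_n\to h$ in $\mathcal H$. Choose $t_n\to\infty$ with $\operatorname{dist}(\delta_{h_n}T_{t_n},\nu_{h_n})\to0$. Then (10) gives $\nu_{h_n}\to\nu_h$. This proves (a).

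Let $f\in C(\mathcal E)$. By Tietze's theorem, $h\mapsto\int f\,d\nu_h$ extends from the closed set $\mathcal H$ to some $F\in C(\mathcal E)$. By (2), (10) and compactness,
$$\sup_{z\in\mathcal E}|T_tf(z)-F(P_tz)|\to0 .$$
Integrating against $\mu_n$ proves (c). The law $\pi$ is carried by $\mathcal H$ because of (2).

**Proof of (b).** Take $k=2$ and $u_1=u_2=u$ in (9). Statement 1 above gives $\vartheta_1=\vartheta_2$ on $\{L=\infty\}$. Therefore, for $H\sim\pi(\nu_h)$,
$$\operatorname{Var}H(u)=\mathbf E_{u,u}\big[\vartheta_1(1-\vartheta_1);\,L=\infty\big].$$
By Theorem 1(b), $\nu_h$ is extremal exactly when $h\in\mathcal H^*$.

Now let $\nu$ be any extremal equilibrium, with $\pi(\nu)=\delta_h$. Statement 1 uses only (7), so it applies to $H=h$ and shows that $h\in\mathcal H^*$. Then $\pi(\nu_h)=\delta_h=\pi(\nu)$, so $\nu=\nu_h$.

**Proof of (d).** Sufficiency follows from (c). Conversely, suppose $\mu T_t\to\nu_h$, and let $\pi$ be a limit point of the law of $P_tz$ under $\mu$. By (c), $\nu_h=\int\nu_{h'}\,\pi(dh')$. By extremality, $\int_B\nu_{h'}\,\pi(dh')=\pi(B)\,\nu_h$ for every Borel set $B$. Comparing means gives $\pi=\delta_h$. ∎

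## 5. Proof of Theorem 3

**Harmonic functions are constant.** Let $h\in\mathcal H$. Then $h(i,m)=\sum_ja_m(i,j)h(j,A)$. Substituting this into the equation at active sites shows that $h(\cdot,A)$ is harmonic for a random walk on $\mathbb G$ whose support contains that of $a$. By the Choquet–Deny theorem, a bounded harmonic function of a random walk on an Abelian group is invariant under the subgroup generated by the support. So $h$ is constant. Part (c) now follows from (10), compactness and the continuity of $\theta\mapsto\nu_\theta$.

**A 0–1 law.** For all $u,v$ we have $\|p_t(u,\cdot)-p_t(v,\cdot)\|_1\to0$. Otherwise there are $z_n$ and $t_n\to\infty$ with $P_{t_n}z_n(u)-P_{t_n}z_n(v)\ge\delta>0$. A limit point of $P_{t_n}z_n$ would then be a nonconstant element of $\mathcal H$.

The function $\kappa(u,v)=\mathbf P_{u,v}(L=\infty)$ is invariant under $P^{(2)}_t$, so it is constant. By Lévy's 0–1 law, $\kappa\in\{0,1\}$.

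Since $\mathbf E_{o,o}L=\|g\|_\infty I$, finiteness of $I$ implies $\kappa=0$. Conversely, suppose $\kappa=0$, and choose $l$ with $\mathbf P_{o,o}(L>l)\le\frac12$. When the accumulated collision time first exceeds $nl$, both chains are at the same active site. The strong Markov property and translation invariance give $\mathbf P_{o,o}(L>nl)\le2^{-n}$. So $I<\infty$.

**Clustering.** If $I=\infty$, then $\kappa=1$. By (7), every equilibrium is carried by $\{\mathbf 0,\mathbf 1\}$. This proves (b).

**Coexistence.** If $I<\infty$, then $\mathcal H^*=\mathcal H$. Theorem 2 gives the extremal equilibria and their domains of attraction. Theorem 1(c), with $z_n\equiv\theta$, exhibits $\nu_\theta$ as an equivariant function of the i.i.d. family $(W_i)_{i\in\mathbb G}$.

Finally, suppose $x_0(1-x_0)=0$ almost surely under $\nu_\theta$. By translation invariance, the noise term vanishes in the stationary process. So $Z(0)=P_tZ(-t)$, which tends to $\theta$ as $t\to\infty$. Hence $\theta\in\{0,1\}$. ∎

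## 6. Proof of Theorem 4

**(a)** Let $f_t(\phi)=\sum_jp_t(o,(j,A))\phi(j)$. A dormancy of colour $m$ lasts an exponential time of rate $e_m$. Its net displacement is the difference of two independent $a_m$-steps, which has characteristic function $b_m$.

Write $|a|=\sum_ja(0,j)$. For $\operatorname{Re}\lambda>0$, let $\hat f=\int_0^\infty e^{-\lambda t}f_t\,dt$. Decomposing at the first jump gives
$$(\lambda+|a|+\chi)\,\hat f=1+\Big(|a|-\psi+\sum_mK_me_m\frac{e_mb_m}{\lambda+e_m}\Big)\hat f .$$
Thus $\hat f=1/D(\lambda,\phi)$. By Plancherel's theorem in time, for $\varepsilon>0$,
$$\int_0^\infty e^{-2\varepsilon t}|f_t(\phi)|^2\,dt=\frac1{2\pi}\int_{\mathbb R}\frac{d\omega}{|D(\varepsilon+i\omega,\phi)|^2}. \tag{11}$$
We have
$$\operatorname{Re}D\ge\operatorname{Re}\psi,\qquad|D-\lambda|\le2|a|+2\chi . \tag{12}$$
For $\phi\ne1$ we have $\operatorname{Re}\psi>0$, so dominated convergence lets us take $\varepsilon\downarrow0$ in (11). The point $\phi=1$ has Haar measure zero, since $\mathbb G$ is infinite. Plancherel's theorem on $\mathbb G$ gives $I=\iint|f_t|^2\,dt\,d\phi$, which proves (a).

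**(b)** Extend $e^{-\varepsilon t}f_t$ to $t<0$ by Hermitian symmetry. The extension is continuous and integrable, and it equals $1$ at $t=0$. Its Fourier transform is $2\operatorname{Re}(1/D)=2\operatorname{Re}D/|D|^2$, which is integrable by (12). Fourier inversion gives
$$1=\frac1{2\pi}\int_{\mathbb R}\frac{2\operatorname{Re}D(\varepsilon+i\omega,\phi)}{|D(\varepsilon+i\omega,\phi)|^2}\,d\omega .$$
With (11) and (12), this yields $\int_0^\infty|f_t|^2\,dt\le1/(2\operatorname{Re}\psi)$. Without a seed-bank, $f_t=e^{-t\psi}$ and equality holds. Integrating over $\phi$ proves (b).

In the remaining parts it suffices to integrate over $\omega>0$, because $D(-i\omega,\bar\phi)=\overline{D(i\omega,\phi)}$. We write $\asymp$ for equality up to positive constant factors.

**(c)** Write $D(i\omega,\phi)=\psi+D_0$, where
$$D_0=i\omega+\sum_mK_me_m(1-b_m)+\sum_mK_me_mb_m\frac{i\omega}{i\omega+e_m}.$$
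Every term of $D_0$ lies in the closed first quadrant. So $|D_0|$ is comparable to the sum of their moduli. Also $|D|\ge\operatorname{Re}\psi\ge c'|\psi|$ and $|D_0|\le|D|+|\psi|$, so $|D|\asymp|D_0|+\operatorname{Re}\psi$. Since $|i\omega/(i\omega+e_m)|\asymp\omega/(\omega+e_m)\le1$, we obtain
$$|D(i\omega,\phi)|\asymp\Phi(\omega)+\psi^*(\phi),\qquad\text{where}\quad\Phi(\lambda)=\lambda+\sum_mK_me_m\frac{\lambda}{\lambda+e_m}.$$

The process $C_t-t$ is compound Poisson, and $\mathbb Ee^{-\omega C_t}=e^{-t\Phi(\omega)}$. Hence $\int_0^\infty e^{-t\Phi(\omega)}d\omega=\mathbb E[1/C_t]$. Using $x^{-2}=\int_0^\infty te^{-tx}\,dt$ and $\int e^{-t\psi^*}d\phi=a_t^*(0,0)$, we find
$$I\asymp\int_0^\infty\mathbb E[t/C_t]\;a^*_t(0,0)\,dt .$$
The integral over $[0,1]$ is at most $1$, so (c) follows.

**(d)** Parametrise characters by $x\in[-\pi,\pi]^d$, and write $\psi=\alpha(x)+i\beta(x)$. Then $\alpha(x)\asymp|x|^2$, and $\beta$ is $C^1$ with $\beta(0)=0$ and $\nabla\beta(0)\ne0$. Since $b_m=1$, we have $D=\psi+\Phi$. Moreover $\Phi(i\omega)=R(\omega)+iM(\omega)$, where
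$$M(\omega)=\omega+\sum_mK_me_m\frac{\omega e_m}{\omega^2+e_m^2}.$$
Thus
$$|D|\asymp R+\alpha+|M+\beta| .$$
The function $R$ is positive and increasing on $(0,\infty)$. Together with (12), this shows that only a neighbourhood of $(\omega,x)=(0,0)$ affects the finiteness of $I$.

Near $x=0$, use coordinates $(\beta,\eta)$, where $\eta$ is the component of $x$ orthogonal to $\nabla\beta(0)$. For $d=1$, omit $\eta$. Restrict to $|\beta|,|\eta|\le\delta$, and to $\omega\le1$ so small that $|M|\le\delta/2$. In this region $\alpha\asymp\beta^2+\eta^2$.

By Cauchy–Schwarz, $M^2\le2\omega^2+2\chi R$. Since there is at least one colour, $\omega^2\le cR$ for $\omega\le1$. Hence
$$\beta^2\le2M^2+2(M+\beta)^2\le c'\,(R+|M+\beta|),$$
and therefore $|D|\asymp R+\eta^2+|M+\beta|$. The range of $M+\beta$ contains $[-\delta/2,\delta/2]$, so
$$\int_{-\delta}^{\delta}|D|^{-2}\,d\beta\asymp(R+\eta^2)^{-1}.$$
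For $d=1$ this is $R^{-1}$. For $d=2$, integrating over $\eta$ gives a quantity comparable to $R^{-1/2}$. This proves (d). ∎

**The table.** We have $\chi\,\mathbb P(\tau>t)=\sum_mK_me_m\exp(-e_mt)$. By Karamata's Tauberian theorem, $\sum_{m:\,e_m\le x}K_me_m\asymp x^\gamma$ as $x\downarrow0$. Integrating by parts gives, as $\omega\downarrow0$,
$$\Phi(\omega)\asymp\begin{cases}\omega^\gamma,&\gamma<1,\\ \omega\log(1/\omega),&\gamma=1,\\ \omega,&\gamma>1,\end{cases}\qquad R(\omega)\asymp\begin{cases}\omega^\gamma,&\gamma<2,\\ \omega^2\log(1/\omega),&\gamma=2,\\ \omega^2,&\gamma>2.\end{cases}$$
In the three cases for $\Phi$, the quantity $\mathbb E[t/C_t]=t\int_0^\infty e^{-t\Phi(\omega)}d\omega$ is of order $t^{1-1/\gamma}$, $1/\log t$ and $1$, respectively.

Zero mean and finite variance imply the hypothesis of (c), and $a_t^*(0,0)\asymp t^{-d/2}$. So (c) gives the first row for $d\le2$, and (d) gives the second. The last column follows from (b), since the symmetrised migration is transient for $d\ge3$.

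## 7. Colour regularity is not sufficient

Suppose $\sum_mK_m=\infty$. Part (II) of the long-time theorem for Model 2 in [GHO] asserts convergence to $\nu_\theta$ for every translation-ergodic $\mu$ with $\int y_{0,m}\,d\mu\to\theta$. The following example shows that this hypothesis is too weak.

**Proposition 11.** Let $\mathbb G=\mathbb Z^d$, $\sum_mK_m=\infty$ and $I<\infty$. There is a translation-ergodic law $\mu$, under which every coordinate has mean $\frac12$, and there are times $t_k\to\infty$ such that
$$\mu T_{t_k}\to\tfrac12(\delta_{\mathbf 0}+\delta_{\mathbf 1})\ne\nu_{1/2}.$$

*Proof.* The internal state of a lineage (active, or dormant with colour $m$) is an irreducible recurrent chain. Its invariant measure $(1,(K_m))$ has infinite mass, so the probability of any finite set of internal states tends to $0$. We can therefore choose inductively times $t_k\to\infty$, disjoint finite sets of colours $B_k$, and finite sets $A_k\subset\mathbb Z^d$ such that
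$$p_{t_k}(o,A_k\times B_k)\ge1-1/k .$$

Let $(N_{j,k})$ be i.i.d. standard Gaussians. Let $\xi^k_i$ be the indicator that the sum of $N_{j,k}$ over $j$ in a cube centred at $i$ is positive. Take the cube so large that $\xi^k$ is constant on $A_k$ with probability at least $1-1/k$.

Set $y_{i,m}=\xi^k_i$ for $m\in B_k$, and set all other coordinates equal to $\frac12$. The resulting law $\mu$ is a factor of an i.i.d. field, so it is ergodic, and all its means are $\frac12$. Under $\mu$, the variable $\theta_{t_k}(z)$ converges in law to a Bernoulli$(\frac12)$ variable. Since harmonic functions are constant, Theorem 2(c) gives the stated limit. It differs from $\nu_{1/2}$ by Theorem 3(a). ∎
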